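\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tra}{\mathbf{t}}
\newcommand{\sat}{\mathbf{s}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Satake parameters and the stable center for inner forms]{Satake parameters and the stable center for inner forms}
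\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of Haines' transfer map between centers of parahoric Hecke algebras, for every reductive group over a nonarchimedean local field. We also list the groups whose spherical representations are classified by their Satake parameters. In characteristic zero, we then show that the stable and the spectral Bernstein centers have the same image in every parahoric Hecke algebra, without assuming the local Langlands conjecture.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let \(G\) be a connected reductive group over a nonarchimedean local field \(F\), and let \(G^*\) be its quasi-split inner form. The complex parahoric Hecke algebras of \(G(F)\) all have the same center \(\Zz_G\). The points of \(X_G=\Spec\Zz_G\) are the \emph{spherical} representations, by which we mean the irreducible representations with a vector fixed by a given special maximal parahoric \cite{HR10,Hai14}. Haines \cite{Hai14,Hai15} defined a transfer map and a corresponding morphism
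\[\tra\colon \Zz_{G^*}\to\Zz_G,\qquad \sat\colon X_G\to X_{G^*}.\]
He identified \(X_{G^*}\) with the variety of twisted semisimple conjugacy classes in the inertia invariants \(\widehat G^I\), so that \(\sat\) attaches a \emph{Satake parameter} to each spherical representation.

In \cite{Hai15}, \(\sat\) was stated to be a closed immersion. The correction \cite{Hai17} shows instead that \(\sat\) is finite and birational onto its image, that it is an isomorphism for quasi-split groups, and that it is a closed immersion for inner forms of \(\mathrm{GL}_n\). (We quote these results as they are recalled in \cite[Remark 2.7]{vdH24}. For inner forms of \(\mathrm{GL}_n\), Cohen \cite{Coh18} treats the whole Bernstein center.) To our knowledge, the following questions have remained open for general inner forms, and we answer both.
\begin{enumerate}
\item What is the image of \(\tra\), and for which groups does the Satake parameter determine a spherical representation?
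\item Which elements of \(\Zz_G\) come from stable distributions in the Bernstein center?
\end{enumerate}

\subsection{The image of the transfer map}

A function in the image of \(\tra\) cannot separate two representations with the same Satake parameter. There turns out to be no other constraint.

\begin{thm}\label{thm:image}
An element of \(\Zz_G\) lies in the image of \(\tra\) if and only if it is constant on the fibers of \(\sat\). In particular, \(\sat\) is a closed immersion as soon as it is injective.
\end{thm}

To say when this happens, let \(\Omega_G=\pi_1(G)_I^\sigma\) be the target of the Kottwitz homomorphism, where \(\sigma\) is the Frobenius. For \(G\) adjoint and absolutely simple, define \(\Omega_G^+\subseteq\Omega_G\) to be \(\Omega_G\) if \(G\) is quasi-split, and by Table \ref{table} otherwise. Because of the isomorphisms in low rank, the table contains all such groups that are not quasi-split \cite{Tit66,Tit79}. For inner forms of type \(D_n\), the element \(v\) generates the image of \(\pi_1(\mathrm{SO}_{2n})\). The columns \(R\) and \(J\) are explained in Section \ref{Sec--Simple}.

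\begin{table}[ht]
\small
\begin{tabular}{lllll}
Case & Group & \(R\) & \(J\) & \(\Omega_G^+\)\\ \hline
(A) & \(\mathrm{PGL}_m\) of a division algebra of degree \(d\ge2\) & \(A_{md-1}\) & \(i\) with \(d\nmid i\) & \(\Omega_G\)\\
(Uu) & unramified unitary, \(2n\) variables, \(n\ge2\) & \(B_n\) & \(n\) & \(\Omega_G\)\\
(Ur) & ramified unitary, \(2n\) variables, \(n\ge3\) & \(C_n\) & \(n\) & \(\varnothing\)\\
(B) & orthogonal, \(2n+1\) variables, \(n\ge3\) & \(C_n\) & \(n\) & \(\varnothing\)\\
(D) & orthogonal, \(8\) variables & \(D_4\) & \(3,4\) & \(\Omega_G\smallsetminus\{v\}\)\\
 & orthogonal, \(2n\) variables, \(n\ge5\) & \(D_n\) & \(n-1,n\) & \(\Omega_G\smallsetminus\{0,v\}\)\\
(C) & quaternionic \(C_n\), \(n\ge2\) & \(B_n\) & odd \(i\) & \(\{0\}\)\\
(Qr) & quaternionic ramified \({}^2D_{n+1}\), \(n\ge2\) & \(B_n\) & odd \(i\) & \(\{0\}\)\\
(Qu) & quaternionic unramified \({}^2D_{n+1}\), \(n\ge3\) & \(C_n\) & odd \(i\) & \(\Omega_G\)\\
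(Qe) & quaternionic \({}^1D_n\), \(n\ge6\) even & \(D_n\) & odd \(i\) & \(\{0,v\}\)\\
(Qo) & quaternionic \({}^1D_n\), \(n\ge5\) odd & \(D_n\) & odd \(i\), and \(n-1\) & \(\{0,v\}\)\\
(E6) & inner \(E_6\) of rank \(2\) & \(E_6\) & \(1,3,5,6\) & \(\{0\}\)\\
(E7) & \(E_7\) of rank \(4\) & \(E_7\) & \(2,5,7\) & \(\varnothing\)
\end{tabular}
\medskip
\caption{The absolutely simple adjoint groups that are not quasi-split.}\label{table}
\end{table}

\begin{thm}\label{thm:list}
Write \(G_\ad=\prod_i\operatorname{Res}_{F_i/F}G_i\) with each \(G_i\) absolutely simple. The following are equivalent.
\begin{enumerate}
\item Spherical representations of \(G(F)\) are determined by their Satake parameters.
\item The transfer map \(\tra\) is surjective.
\item For every \(i\), the image of \(\Omega_G\to\Omega_{G_i}\) is contained in \(\Omega_{G_i}^+\).
\end{enumerate}
\end{thm}

For example, a simply connected group satisfies these conditions unless it has a factor in one of the cases (Ur), (B), (E7), or (D) with \(n\ge5\). The theorem can be viewed as a nonarchimedean counterpart of Helgason's determination of the symmetric spaces whose invariant differential operators all come from the center of the enveloping algebra \cite{Hel92}.

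\subsection{The stable center}

Assume now that \(F\) has characteristic zero. An element of the Bernstein center is \emph{stable} if, as a distribution, it kills every function whose stable orbital integrals vanish. Conjecturally the stable elements form a subalgebra \cite{BKV15}. For quasi-split groups, this subalgebra should be the ring of functions on semisimple Langlands parameters, called the spectral Bernstein center; see \cite[\S6]{SS13} and \cite{Hai14}, and \cite{Var24} for conditional results. Fargues--Scholze \cite{FS21} map the spectral Bernstein center to the Bernstein center, and Hansen \cite{Han26} proved that the image consists of stable elements. We prove the converse at parahoric level. Note that \(X_G\) is a union of Bernstein components, so that the Bernstein center restricts to \(\Zz_G\).

\begin{thm}\label{thm:stable}
For \(z\in\Zz_G\), the following are equivalent.
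\begin{enumerate}
\item \(z\) lies in the image of \(\tra\).
\item \(z\) comes from the spectral Bernstein center.
\item \(z\) is the restriction of a stable element of the Bernstein center.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is due to van den Hove \cite{vdH24}, see also Li \cite{Li22}, and (2) implies (3) by Hansen's theorem. The new implication is from (3) to (1). It has content exactly for the groups that fail the conditions of Theorem \ref{thm:list}. We make no claim about the other Bernstein components.

\subsection{Outline}

Section \ref{Sec--Transfer} reduces the study of \(\tra\) to absolutely simple adjoint groups. These are treated in Section \ref{Sec--Simple}, which proves Theorems \ref{thm:image} and \ref{thm:list}. In Section \ref{Sec--Stable}, we show that stable elements are constant on the fibers of \(\sat\), and deduce Theorem \ref{thm:stable}. The case of \(E_7\) needs a local analysis, which is given in Appendix \ref{App--E7}.

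\section{Transfer maps}\label{Sec--Transfer}

Let \(M\) be a minimal Levi subgroup of \(G\), let \(W\) be the relative Weyl group, and let \(\Lambda_G\cong\pi_1(M)_I^\sigma\) be the quotient of \(M(F)\) by its parahoric subgroup. Then \(\Zz_G=\IC[\Lambda_G]^W\) by \cite{HR10} and \cite[\S11]{Hai14}. Choose a Borel pair \(T^*\subseteq B^*\) in \(G^*\), with relative Weyl group \(W^*\), and let \(M^*\) be the standard Levi subgroup corresponding to \(M\). The Kottwitz homomorphism of \(M^*\) gives a surjection \(p\colon\Lambda_{G^*}\to\Lambda_G\). Put \(\delta=\delta_{B^*\cap M^*}^{-1/2}\). The transfer map of \cite[\S11.12]{Hai14} is induced by
\[e^\lambda\mapsto\delta(\lambda)e^{p(\lambda)}.\]
Thus \(\sat\) sends a character \(x\) of \(\Lambda_G\) to \(\delta\cdot(x\circ p)\). Both \(\Zz_G\) and \(\Zz_{G^*}\) are graded by \(\Omega_G=\Omega_{G^*}\), all graded pieces are nonzero, and \(\tra\) preserves the grading. These data are compatible with products and are unchanged by Weil restriction.

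\begin{lem}\label{lem:adjoint}
In degree \(\omega\in\Omega_G\), the transfer map of \(G\) is isomorphic to that of \(G_\ad\) in degree \(\omega_\ad\). Moreover, \(\sat\) is the quotient of
\[X_{G_\ad}\times\Hom(\Omega_G,\IC^\times)\to X_{G^*_\ad}\times\Hom(\Omega_G,\IC^\times)\]
by the finite group \(\Hom(\Omega_{G_\ad},\IC^\times)\), acting antidiagonally.
\end{lem}
\begin{proof}
The map \(\Lambda_G\to\Omega_G\) is onto. Its kernel is the lattice of translations in the affine Weyl group, which is the same for \(G\) and \(G_\ad\). Hence \(\Lambda_G=\Lambda_{G_\ad}\times_{\Omega_{G_\ad}}\Omega_G\), with \(W\) acting through the first factor. The same holds for \(G^*\), compatibly with \(p\) and \(\delta\). Both claims follow.
\end{proof}

\begin{dfn}
A morphism \(X\to Y\) of reduced affine \(\IC\)-schemes of finite type is \emph{saturated} if each regular function on \(X\) that is constant on the fibers of \(X(\IC)\to Y(\IC)\) is a pullback from \(Y\).
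\end{dfn}

\begin{lem}\label{lem:saturated}
Saturated morphisms are stable under products, and under quotients by finite groups acting on source and target.
\end{lem}
\begin{proof}
Let \(X_i\to Y_i\) be saturated for \(i=1,2\), and let \(A_i\subseteq B_i=\Oo(X_i)\) be the ring of pullbacks. Suppose \(f\in B_1\otimes B_2\) is constant on fibers. Evaluating one variable at all points gives
\[f\in(A_1\otimes B_2)\cap(B_1\otimes A_2)=A_1\otimes A_2.\]
For quotients, an invariant function that is constant on the fibers of the quotient morphism is constant on the original fibers. So it is a pullback, and by averaging it is the pullback of an invariant function.
\end{proof}

\begin{lem}\label{lem:sheets}
Suppose \(X=X_+\sqcup X_-\), where both \(X_\pm\to Y\) are closed immersions, and let \(D\) be their scheme-theoretic intersection in \(Y\). Then \((f_+,f_-)\mapsto(f_+-f_-)|_D\) identifies the cokernel of \(\Oo(Y)\to\Oo(X)\) with \(\Oo(D)\). If \(D\) is reduced, then \(X\to Y\) is saturated.
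\end{lem}
\begin{proof}
For ideals \(I_\pm\) of a ring \(A\), the sequence \(A\to A/I_+\oplus A/I_-\to A/(I_++I_-)\to0\) is exact. A function that is constant on fibers maps to a function vanishing at every point of \(D\).
\end{proof}

\section{Absolutely simple groups}\label{Sec--Simple}

Let \(G\) be a group from Table \ref{table}, and let \(q\) be the residue cardinality of \(F\). We first describe \(\sat\) in terms of a root system.

Each relative simple root \(a\) of \(G^*\) has a rank one group \(\operatorname{Res}_{F_a/F}\mathrm{SL}_2\), and the simple roots identify \(T^*(F)\) with \(\prod_aF_a^\times\). The normalized valuations \(n_a\) of the factors form a basis of the dual of \(P:=\Lambda_{G^*}\). Let \(\alpha_a\in P\) be the value of the coroot at a uniformizer of \(F_a\). The simple reflections act by \(\lambda\mapsto\lambda-n_a(\lambda)\alpha_a\). So \(P\) is the weight lattice of a reduced root system \(R\), with simple roots \(\alpha_a\) and Weyl group \(W^*\), and \(\Omega_G=P/\IZ R\). If \(G^*\) is split, \(R\) is the root system of \(\widehat G\). Otherwise its simple roots are the sums (in the unramified case) or the averages (in the ramified case) of the Galois orbits of simple roots of \(\widehat G\). This gives the column \(R\) of the table.

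Let \(J\) be the set of simple roots belonging to \(M^*\). It is read off from the Tits index \cite{Tit66}, and is listed in the numbering of \cite{Bou}. Let \(q_{\alpha_a}\) be the residue cardinality of \(F_a\), and extend this to a \(W^*\)-invariant function \(q_\alpha\) on \(R\). We have \(q_\alpha=q\), except for the long roots in the cases (Uu) and (Qu), where \(q_\alpha=q^2\).

The kernel of \(p\) is \(\IZ J\), we have \(\delta(\alpha)=q_\alpha\) for \(\alpha\in J\), and \(W\) is the stabilizer of \(J\) in \(W^*\). With \(\bT=\Hom(P,\IC^\times)\), the morphism \(\sat\) is therefore
\[X=Z/W\to Y=\bT/W^*,\qquad Z=\{t\in\bT\mid\alpha(t)=q_\alpha\text{ for all }\alpha\in J\}.\]
The grading comes from translation by the \emph{center} \(\Hom(\Omega_G,\IC^\times)\subseteq\bT\). The components of \(Z\) correspond to the characters of \((P\cap\IQ J)/\IZ J\). This group injects into \(\Omega_G\), so the center permutes the components transitively. As \(W\) fixes \(\delta\) and the center, it preserves each component.

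\begin{dfn}\label{dfn:linked}
Two points \(t,t'\in Z\) are \emph{linked} if there is a Levi subsystem \(R'\subseteq R\) containing \(J\) such that:
\begin{enumerate}
\item \(t'\) is conjugate to \(t\) under the Weyl group of \(R'\);
\item the root system \(\{\alpha\in R'\mid\alpha(t)\in\IR_{>0}\}\) has the same rank as \(R'\), and \(\{\alpha\in R'\mid\alpha(t)=q_\alpha\}\) is a system of simple roots for it.
\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:simple}
Let \(G\) be as above.
\begin{enumerate}
\item The morphism \(\sat\) is saturated.
\item The map \(\tra\) is surjective in degree \(\omega\) if and only if \(\omega\in\Omega_G^+\).
\item Any two distinct points in a fiber of \(\sat\) have linked representatives in \(Z\).
\end{enumerate}
\end{prop}
\begin{proof}
In most cases \(X\) has two components \(X_\pm\), each of which embeds in \(Y\). We let \(X_+\) be the one containing \(\delta\), and keep the notation \(D\) from Lemma \ref{lem:sheets}. Let \(\nu\in\Omega_G\) be the nonzero element of \((P\cap\IQ J)/\IZ J\). A central element \(\zeta\) exchanges the components exactly when \(\nu(\zeta)=-1\). Hence
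\begin{equation}\label{eq:coker}
\coker(\tra)_\omega\cong\Oo(D)_{\omega+\nu}.
\end{equation}

\emph{Case (A).} This case is known \cite{Hai17,Coh18}, and we include it for completeness. A point of \(Z\) has eigenvalues \(z_iq^{(d-1)/2},\dots,z_iq^{(1-d)/2}\) for \(1\le i\le m\), where \(\prod z_i^d=1\), and \(W=S_m\). Each power sum of the eigenvalues is a positive multiple of the same power sum of the \(z_i\). So \(\tra\) is surjective.

For \(R\) of type \(B_n\), \(C_n\) or \(D_n\), write \(x_i=e_i(t)\) for the usual coordinates, and put
\[\Phi(u)=\prod_i(u-x_i-x_i^{-1}),\qquad a=\prod_i(x_i^{1/2}-x_i^{-1/2}),\qquad b=\prod_i(x_i^{1/2}+x_i^{-1/2}).\]
The ring \(\Oo(Y)\) is generated by the coefficients of \(\Phi\), together with \(b\) in type \(B_n\), and with \(a\) and \(b\) in type \(D_n\). The only relations are \(a^2=(-1)^n\Phi(2)\) and \(b^2=(-1)^n\Phi(-2)\). In types \(B_n\) and \(D_n\), let \(\epsilon\) generate the kernel of \(\mathrm{Spin}\to\mathrm{SO}\). It fixes \(\Phi\) and changes the signs of \(a\) and \(b\). Put \(c=q^{1/2}+q^{-1/2}\) and \(r=q+q^{-1}\).

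\emph{Case (Uu).} The set \(Z=\{x_n=q\}\) is a translate of the maximal torus of \(\mathrm{Spin}_{2n-1}\), and \(W\) is the Weyl group of that group. If \(\Phi',b'\) denote its invariants, then \(\Phi=(u-r)\Phi'\) and \(b=cb'\). So \(\tra\) is surjective.

\emph{Cases (B) and (Ur).} Here \(x_n=\pm q^{1/2}\). Each \(X_\pm\) is the space of monic polynomials \(\Phi'\) of degree \(n-1\), embedded by \(\Phi=(u\mp c)\Phi'\). Thus \(D=\{\Phi(c)=\Phi(-c)=0\}\) is an affine space of dimension \(n-2\ge1\), on which the center acts nontrivially. This gives (1) and (2). The two points over a point of \(D\) have the form
\[(\dots,-q^{1/2},q^{1/2})\quad\text{and}\quad(\dots,q^{1/2},-q^{1/2}).\]
They are linked through the subsystem \(C_2\) on the last two coordinates.

\emph{Case (D).} Here \((x_{n-1},x_n)=\pm(q,1)\) and \(\nu=v\). The group \(W\) acts on the other coordinates by all signed permutations, so \(\Oo(X_+)\) is generated by the invariants \(\Phi',b'\) of type \(B_{n-2}\). On \(X_+\) we have
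\[\Phi=(u-2)(u-r)\Phi',\qquad a=0,\qquad b=2cb'.\]
Hence \(X_+\) is the closed subscheme \(\{a=\Phi(r)=0\}\) of \(Y\). Translating by the center gives \(X_-=\{b=\Phi(-r)=0\}\). So \(D\) is the affine space of monic \(\Phi\) divisible by \((u^2-4)(u^2-r^2)\), with \(a=b=0\). The degrees occurring in \(\Oo(D)\) are \(0\) if \(n=4\), and \(0,v\) if \(n\ge5\). This gives (1) and (2). The two points over a point of \(D\) have the form \((\dots,-q,-1,q,1)\) and \((\dots,q,1,-q,-1)\). They are linked through \(D_4\).

We turn to the quaternionic cases. Put \(m=(n-3)/2\) in case (Qo), and \(m=\lfloor n/2\rfloor\) in the others. On \(Z\) we can write
\[(x_{2i-1},x_{2i})=(z_iq^{1/2},z_iq^{-1/2})\qquad(1\le i\le m),\]
and the remaining \(x_j\) are locally constant. In each case \(P=\IZ^n+(P\cap\IQ J)\), so the \(z_i\) identify each component of \(Z\) with \((\IC^\times)^m\). The group \(W\) contains all permutations and inversions of the \(z_i\), and on each component
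\[\sum_j(x_j^k+x_j^{-k})=(q^{k/2}+q^{-k/2})\sum_i(z_i^k+z_i^{-k})+\text{constant}.\]
Therefore each component of \(X\) is \(\Spec S\), where \(S\) is the ring of symmetric polynomials in the \(z_i+z_i^{-1}\), and it is embedded in \(Y\) by \(\Phi\) alone. Put
\[a_0=\prod_i(z_i+z_i^{-1}-c),\qquad b_0=\prod_i(z_i+z_i^{-1}+c).\]
These are affine linear in the elementary symmetric functions, with independent linear parts if \(m\ge2\). So \(S/(b_0)\) and \(S/(a_0,b_0)\) are reduced. We also use the invariant
\[N(t)=\sum_{k\in\IZ}(-1)^k\cdot(\text{multiplicity of \(q^k\) among }x_1^{\pm1},\dots,x_n^{\pm1}).\]
It depends only on \(\Phi\), and the first \(2m\) coordinates contribute zero to it.

\emph{Case (Qu).} If \(n\) is even, \(X\) is connected. If \(n\) is odd, its components are given by \(x_n=q\) and \(x_n=-q\). They have \(N=-2\) and \(N=0\) respectively, so their images are disjoint. In both cases \(\sat\) is a closed immersion.

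\emph{Cases (C) and (Qr).} There are two components, exchanged by \(\epsilon\). They have the same \(\Phi\), and \(b=\pm c^{n-2m}b_0\). Thus \(D=\Spec S/(b_0)\), on which the center acts trivially. This gives (1) and (2). A point of \(D\) has a representative with \((x_1,x_2)=(-q,-1)\), and the reflection in \(e_2\) multiplies it by \(\epsilon\). The two points are linked through the Levi subsystem spanned by \(J\) and \(e_2\).

\emph{Case (Qe).} Again there are two components, exchanged by \(\epsilon\), and \(\nu\) is a half-spin class. On them \((a,b)=\pm(a_0,b_0)\), so \(D=\Spec S/(a_0,b_0)\). The element \(\epsilon\) acts trivially on \(D\). As \(m\ge3\), the function \(\sum_j(x_j+x_j^{-1})\) is not zero on \(D\). So the degrees occurring in \(\Oo(D)\) are \(0\) and \(v\), which gives (1) and (2). A point of \(D\) has a representative starting with \((-q,-1,q,1)\), and changing the signs of \(e_2\) and \(e_4\) multiplies it by \(\epsilon\). The two points are linked through the Levi subsystem spanned by \(J\), \(e_1+e_2\) and \(e_3+e_4\).

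\emph{Case (Qo).} There are four components, permuted simply transitively by the center, and \((x_{n-2},x_{n-1},x_n)=\pm(q^2,q,1)\). We have \(N=2\) for the positive sign and \(N=0\) for the negative sign. So the two halves of \(X\) have disjoint images, even after applying \(\Phi\). It follows that every \(\epsilon\)-invariant function is in the image of \(\tra\); these are the functions of degrees \(0\) and \(v\).

The two components of the first half are exchanged by \(\epsilon\), and on them \(a=0\) and \(b=\pm2crb_0\). Their intersection is \(\Spec S/(b_0)\). The second half is a central translate of the first, so (1) holds. Functions on \(Y\) of half-spin degree vanish on this intersection. On the other hand, \(X\) has a nowhere vanishing locally constant function of every degree. This gives (2). For (3), we may work in the first half and take \((x_1,x_2)=(-q,-1)\). Changing the signs of \(e_2\) and \(e_n\) multiplies this point by \(\epsilon\), and we use the Levi subsystem spanned by \(J\) and \(e_1+e_2\).

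\emph{Case (E6).} Use the map \(\mathrm{SL}_3^3\to\widehat G\) for which \(J\) consists of the simple roots of the first two factors. The representations of dimensions \(27\) and \(78\) restrict to
\[(3,\bar3,1)+(1,3,\bar3)+(\bar3,1,3)\quad\text{and}\quad\mathfrak{sl}_3^{\oplus3}+(3,3,3)+(\bar3,\bar3,\bar3).\]
Put \(g=\operatorname{diag}(q,1,q^{-1})\), \(h_k=\tr g^k\) and \(h=h_1>3\). The component of \(\delta\) in \(Z\) consists of the elements \((g,g,z)\) with \(z\) diagonal. Its three central translates are distinct, since \((1,1,z)\) has the eigenvalue \(1\) on the first representation. As \(W\) has type \(G_2\), we get
\[\Oo(X)=\IC[A,B][\theta]/(\theta^3-1),\qquad A=\tr z+\tr z^{-1},\quad B=\tr z\cdot\tr z^{-1},\]
where \(\theta\) has degree \(1\in\IZ/3\). On the component of \(\delta\), the power sums \(p_k\) of the first representation agree with those of its dual. Together with the adjoint character \(\chi_{78}\), they are given by
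\begin{align*}
p_1&=h(A+h), & p_2&=h_2(A^2-2A-2B+h_2),\\
p_3&=h_3(A^3-3AB-6B+6+h_3), & \chi_{78}&=B+h^2A+2h^2-3.
\end{align*}
So \(f_1=p_1\) and \(f_2=(p_1^2-p_2)/2\) generate \(\IC[A,B]\). Since \(h_2=h^2-2h\), the ideal \(\mathfrak m=(f_1,f_2)\) is that of the point \((A,B)=(-h,h^2)\).

The fundamental characters of nonzero degree are those of the two \(27\)-dimensional representations and of their exterior squares. They restrict to \(\theta^{\pm1}f_1\) and \(\theta^{\pm1}f_2\). Taking products, we see that the image of \(\tra\) contains \(\mathfrak m^2\). It also contains \(p_3\) and \(\chi_{78}\), which have degree \(0\). Their differentials at \(\mathfrak m\) are \(3h_3(h-2)\,dB\) and \(dB+h^2dA\), which are independent. Hence the image of \(\tra\) is
\[\IC[A,B]\oplus\theta\mathfrak m\oplus\theta^2\mathfrak m.\]
These are exactly the functions taking the same value at the three points defined by \(\mathfrak m\), which gives (1) and (2). One of these points is \((g,g,\zeta g)\), for a primitive cube root of unity \(\zeta\). Its roots with positive real value are those of \(\mathrm{SL}_3^3\). So the three points are pairwise linked, with \(R'=R\).

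\emph{Case (E7).} This follows from Proposition \ref{prop:E7}, Lemma \ref{lem:sheets} and \eqref{eq:coker}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:image} and \ref{thm:list}]
Let \(G\) be arbitrary. For each quasi-split factor \(G_i\), the morphism \(\sat\) is an isomorphism. For the other factors it is saturated by Proposition \ref{prop:simple}. So it is saturated for \(G\) by Lemmas \ref{lem:adjoint} and \ref{lem:saturated}. This proves Theorem \ref{thm:image}, and with it the equivalence of (1) and (2) in Theorem \ref{thm:list}.

By Lemma \ref{lem:adjoint}, the degree \(\omega\) part of \(\tra\) is the tensor product of the transfer maps of the \(G_i\), in the degrees given by the images of \(\omega\). A tensor product of linear maps with nonzero targets is surjective exactly when each factor is. Thus (2) and (3) are equivalent by Proposition \ref{prop:simple}.
\end{proof}

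\section{Stable distributions}\label{Sec--Stable}

In this section \(F\) has characteristic zero and \(G\) is arbitrary. For a Levi subgroup \(L\) with quasi-split form \(L^*\), let \(\Ee(L)\) be Arthur's space of elliptic tempered virtual characters. It contains the characters of the discrete series. Let \(\Ee^\st(L)\) be the subspace of those that are stable on the elliptic set, and let \(\Psi_L\) be the torus of unramified characters of \(L(F)\). We use the following known results.
\begin{enumerate}
\item[(a)] There is a bijection \(\Ee^\st(L)\to\Ee^\st(L^*)\), \(\Theta\mapsto\Theta^*\), such that \(\Theta(\gamma)=\Theta^*(\gamma^*)\) for all corresponding strongly regular elements. If \(f\in C_c^\infty(G(F))\) is killed by the induced characters \(i_L^G\Theta\) for all \(L\) and all \(\Theta\in\Ee^\st(L)\), then its stable orbital integrals vanish. Cuspidal functions \(f\) on \(L(F)\) and \(f^*\) on \(L^*(F)\) have matching stable orbital integrals if \(\Theta(f)=\Theta^*(f^*)\) for all \(\Theta\in\Ee^\st(L)\). See \cite[\S5, Theorems 6.1 and 6.2]{Art96}.
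\item[(b)] Let \(\lambda\) be a linear form on \(\Ee(L)\) which is supported on finitely many families of unramified twists, and is a regular function of the twist. Then there is \(f\in C_c^\infty(G(F))\) with
\[(i_L^G\Theta)(f)=\sum_{w\in N_G(L)(F)/L(F)}\lambda(w\Theta)\qquad(\Theta\in\Ee(L)),\]
which is killed by \(i_{L'}^G\Ee(L')\) whenever \(L'\) is not conjugate to \(L\). For \(L=G\), this function is cuspidal. This is the trace Paley--Wiener theorem \cite{BDK86}, in the form of \cite[\S4]{Art96}.
\item[(c)] The distribution \(f\mapsto f(1)\) is stable. If \(f\) and \(f^*\) have matching stable orbital integrals, then \(f(1)\) is a fixed nonzero multiple of \(f^*(1)\) \cite[\S3]{Kot88}.
\end{enumerate}

\begin{prop}\label{prop:constant}
The restriction to \(X_G\) of a stable element of the Bernstein center is constant on the fibers of \(\sat\).
\end{prop}

We first reduce to a convenient pair of characters. By Lemma \ref{lem:adjoint}, two points in a fiber of \(\sat\) lift to points in one fiber of
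\[\prod_iX_{G_i}\times\Hom(\Omega_G,\IC^\times)\to\prod_iX_{G_i^*}\times\Hom(\Omega_G,\IC^\times).\]
Changing one coordinate at a time, we may assume that the lifts differ in a single factor. There they have linked representatives, by Proposition \ref{prop:simple}. Let \(L\supseteq M\) be the Levi subgroup given by the subsystem \(R'\) in that factor, and by the minimal Levi subgroup in all others.

Write \(R_L\supseteq J\) for the resulting root system of \(L^*\) and set of simple roots of \(M^*\). We view them inside \(\Lambda_{G^*}\) through the simply connected cover, and give \(R_L\) the positive roots defined by \(B^*\). We have obtained characters \(x,x'\) of \(\Lambda_G\) such that \(\chi=\delta\cdot(x\circ p)\) and \(\chi'=\delta\cdot(x'\circ p)\) are conjugate under the Weyl group of \(R_L\). Moreover, the set
\[\Pi=\{\alpha\in R_L\mid\chi(\alpha)=q_\alpha\}\]
is a system of simple roots for \(\{\alpha\in R_L\mid\chi(\alpha)\in\IR_{>0}\}\), and spans \(\IR R_L\). The same holds for the set \(\Pi'\) attached to \(\chi'\).

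We may assume that \(\Pi\) and \(\Pi'\) consist of positive roots. Indeed, \(\Pi\) is linearly independent, so some vector orthogonal to \(J\) is positive on \(\Pi\smallsetminus J\). The relative Weyl group of \(L\) moves this vector into the dominant chamber, and preserves \(J\) and the class of \(x\). We argue in the same way for \(x'\).

We will compare \(x\psi\) and \(x'\psi\) for all \(\psi\in\Psi_L\). So we may also assume that \(x\), and hence \(x'\), is unitary on the split center of \(L\).

All Jacquet modules below are normalized, and taken with respect to the parabolic subgroups opposite to the standard ones. Write \(m_x(\Theta)\) for the multiplicity of \(x\) in the Jacquet module to \(M\) of a virtual character \(\Theta\) of \(L(F)\). Write \(m_\chi(\Theta^*)\) for the multiplicity of \(\chi\) in the Jacquet module to \(T^*\) of a virtual character \(\Theta^*\) of \(L^*(F)\).

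\begin{lem}\label{lem:exponents}
Let \(\Theta^*\) be a tempered virtual character of \(L^*(F)\), and let \(w\) lie in the Weyl group of \(R_L\). Then \(m_{w\chi}(\Theta^*)=m_\chi(\Theta^*)\) if \(w\Pi\) consists of positive roots, and \(m_{w\chi}(\Theta^*)=0\) otherwise.
\end{lem}
\begin{proof}
Let \(C_0\) be the dominant chamber of \(\IR R_L\), and attach the number \(m_{w\chi}(\Theta^*)\) to the chamber \(w^{-1}C_0\). Consider the Levi subgroup with a single simple root \(\alpha\). Its principal series with parameter \(\eta\) is irreducible unless \(\eta(\alpha)=q_\alpha^{\pm1}\) or \(s_\alpha\eta=\eta\). By transitivity of Jacquet modules, \(m_\eta=m_{s_\alpha\eta}\) whenever \(\eta(\alpha)\ne q_\alpha^{\pm1}\). So our numbers are constant on each of the orthants cut out by the walls of \(\Pi\).

By Casselman's criterion for temperedness, the number attached to a chamber vanishes unless \(\log|\chi|\ge0\) on that chamber. The form \(\log|\chi|\) is positive on the simple system \(\Pi\). Under an invariant inner product, it is therefore a combination of the elements of \(\Pi\) with strictly positive coefficients. Hence it takes a negative value on every orthant except the one where all of \(\Pi\) is positive.
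\end{proof}

\begin{lem}\label{lem:multiplicities}
For \(\Theta\in\Ee^\st(L)\) we have \(m_x(\Theta)=(-1)^{|J|}m_\chi(\Theta^*)=m_{x'}(\Theta)\).
\end{lem}
\begin{proof}
By Casselman's character formula \cite{Cas77}, the Jacquet modules of \(\Theta\) and \(\Theta^*\) to \(M\) and \(M^*\) have equal characters at corresponding strongly regular elements. Keep only the parts on which the split center of \(M\) acts as it does on \(x\). View \(x\) also as a character of \(M^*(F)\), through the Kottwitz homomorphism.

Since \(M(F)\) is compact modulo its center, \(m_x(\Theta)\) is the elliptic pairing of the first Jacquet module with \(x\). Elliptic pairings of stable functions are preserved by inner twisting. So \(m_x(\Theta)\) is also the elliptic pairing of the second Jacquet module with \(x\). The latter pairing is computed by the Euler--Poincar\'e function \cite[\S2]{Kot88}. It vanishes on irreducible representations whose cuspidal support differs from that of \(x\), and equals \((-1)^{|J|}\) on \(\mathrm{St}\otimes x\).

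The irreducible representations with the cuspidal support of \(x\) are the twisted generalized Steinberg representations. Their sets of exponents partition the orbit of \(\chi\) under the Weyl group \(W_J\) of \(M^*\), and \(\chi\) is the only exponent of \(\mathrm{St}\otimes x\). Any \(w\ne1\) in \(W_J\) makes an element of \(J\subseteq\Pi\) negative. By Lemma \ref{lem:exponents}, only \(\mathrm{St}\otimes x\) occurs, and its multiplicity is \(m_\chi(\Theta^*)\). This proves the first equality. The same argument applies to \(x'\), and \(m_{\chi'}(\Theta^*)=m_\chi(\Theta^*)\) by Lemma \ref{lem:exponents}.
\end{proof}

\begin{lem}\label{lem:discrete}
Some discrete series representation \(\pi\) of \(L(F)\) has \(m_x(\pi)>0\).
\end{lem}
\begin{proof}
Up to a constant, the Harish-Chandra \(\mu\)-function of \(L^*\) near \(\chi\) is
\[\eta\mapsto\prod_{\alpha\in R_L}\frac{1-\eta(\alpha)}{1-q_\alpha^{-1}\eta(\alpha)}.\]
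No numerator vanishes at \(\chi\). So the order of the pole at \(\chi\) is \(|\Pi|\), the semisimple \(F\)-rank of \(L^*\). By Heiermann's criterion \cite{Hei04}, the principal series of \(\chi\) has a discrete series subquotient \(\pi^*\). Lemma \ref{lem:exponents} gives \(m_\chi(\pi^*)>0\).

Apply (b) to \(L\) and to \(L^*\). We obtain cuspidal functions \(f\) and \(f^*\) on which the elliptic tempered characters take the values
\[\sum_{\psi\in\Psi_L}m_{x\psi}(-)\quad\text{and}\quad(-1)^{|J|}\sum_{\psi\in\Psi_L}m_{\chi\psi}(-)\]
respectively. For a given character, these sums are finite and involve only unitary \(\psi\). The two functions match, by (a) and Lemma \ref{lem:multiplicities}. The Plancherel formula gives \(f^*(1)\neq0\), as all discrete series contribute with the same sign and the family of \(\pi^*\) contributes nontrivially. So \(f(1)\ne0\) by (c). Hence some discrete series of \(L(F)\) has an exponent \(x\psi\), and we twist it by \(\psi^{-1}\).
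\end{proof}

We can now test a stable element against the Plancherel formula. This way of using stability goes back to Shahidi \cite[\S9]{Sha90}, and was applied to the stable center by Varma \cite{Var24}.

\begin{proof}[Proof of Proposition \ref{prop:constant}]
Let \(z\) be a stable element of the Bernstein center. For a regular function \(\varphi\) on \(\Psi_L\), apply (b) to
\[\lambda(\Theta)=\sum_{\psi\in\Psi_L}\varphi(\psi)\bigl(m_{x\psi}(\Theta)-m_{x'\psi}(\Theta)\bigr).\]
This form vanishes on \(\Ee^\st(L)\), by Lemma \ref{lem:multiplicities} and twisting. So the resulting function \(f\) has vanishing stable orbital integrals by (a), and therefore \((z*f)(1)=0\).

In the Plancherel formula \cite{Wal03} for \((z*f)(1)\), only representations induced from discrete series of \(L\) contribute. A discrete series with exponent \(x\psi\) has the form \(\pi\otimes\psi\), where \(\psi\) is unitary and \(\pi\) is one of the finitely many discrete series with exponent \(x\). The element \(z\) acts on its induction by \(z(x\psi)\). The Plancherel measure and the function \(z\) are invariant under \(N_G(L)(F)\), so we obtain
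\[\int_{\psi\text{ unitary}}\varphi(\psi)\bigl(z(x\psi)\kappa(\psi)-z(x'\psi)\kappa'(\psi)\bigr)\,d\psi=0.\]
Here \(\kappa(\psi)\) is the sum over \(\pi\) of \(m_x(\pi)\) times the Plancherel density at \(\pi\otimes\psi\), and \(\kappa'\) is defined in the same way from \(x'\). These functions are continuous and do not depend on \(z\). By Lemma \ref{lem:discrete}, \(\kappa\) is positive almost everywhere.

As \(\varphi\) is arbitrary, \(z(x\psi)\kappa(\psi)=z(x'\psi)\kappa'(\psi)\) for all unitary \(\psi\). By (c), this applies to \(z=1\), so that \(\kappa=\kappa'\). Thus \(z(x\psi)=z(x'\psi)\) for almost all unitary \(\psi\). By Zariski density, it holds for all \(\psi\in\Psi_L\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Fix a prime \(\ell\) different from the residue characteristic, identify \(\overline{\IQ}_\ell\) with \(\IC\), and use the positive square root of \(q\). By \cite[Theorem 2.5, Proposition 4.4 and its proof]{vdH24}, the Fargues--Scholze map from the spectral Bernstein center to \(\Zz_G\) is a surjection onto \(\Zz_{G^*}\) followed by \(\tra\). So (1) and (2) are equivalent. The image of the spectral Bernstein center consists of stable distributions \cite[Theorem 1.1]{Han26}, so (2) implies (3). Finally, (3) implies (1) by Proposition \ref{prop:constant} and Theorem \ref{thm:image}.
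\end{proof}

\appendix

\section{The inner form of \texorpdfstring{\(E_7\)}{E7}}\label{App--E7}

This appendix completes the proof of Proposition \ref{prop:simple}. We keep the notation of Section \ref{Sec--Simple}, with \(R=E_7\) and \(J=\{\alpha_2,\alpha_5,\alpha_7\}\). Roots have squared length \(2\) and are identified with coroots. The group \((P\cap\IQ J)/\IZ J\) has order two, and is generated by the half-sum of \(J\). So \(X=X_+\sqcup X_-\).

\begin{prop}\label{prop:E7}
Both \(X_\pm\to Y\) are closed immersions, and their intersection \(D\) is reduced. Both graded pieces of \(\Oo(D)\) are nonzero. The two points over any point of \(D\) have linked representatives.
\end{prop}

Write \(\mu(J')\) for the half-sum of a triple \(J'\) of orthogonal roots, and call \(J'\) \emph{good} if \(\mu(J')\in P\). There are two \(W^*\)-orbits of orthogonal triples \cite{Dyn52}. Since \(J\) is good and \(\{\alpha_1,\alpha_4,\alpha_6\}\) is not, the good triples are the conjugates of \(J\). Hence \(t\in\bT\) maps to \(\sat(X_\pm)\) exactly when some good triple \(J'\) satisfies
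\begin{equation}\label{eq:sheet}
\alpha(t)=q\text{ for }\alpha\in J',\qquad\mu(J')(t)=\pm q^{3/2}.
\end{equation}
Let \(\mathfrak t\) be the Lie algebra of \(\bT\), and put \(E(J')=\{y\in\mathfrak t\mid\alpha(y)=1\text{ for }\alpha\in J'\}\).

\begin{lem}\label{lem:embedding}
Both \(X_\pm\to Y\) are closed immersions.
\end{lem}
\begin{proof}
The center exchanges the components, so we only treat \(X_+\). It is the quotient by \(W\) of \(\delta\bT_0\), where \(\bT_0\) is the subtorus whose cocharacter lattice has the basis
\[\alpha_1,\quad\alpha_3,\quad\alpha_2+2\alpha_4+\alpha_5,\quad\alpha_5+2\alpha_6+\alpha_7.\]
These are the simple coroots of a root system of type \(F_4\) with Weyl group \(W\), whose simple roots are the restrictions of \(\alpha_1,\alpha_3,\alpha_4,\alpha_6\). Its fundamental weights are the restrictions of the fundamental weights \(\varpi_1,\varpi_3,\varpi_2,\varpi_7\) of \(E_7\). The four corresponding characters of \(E_7\) restrict to \(W\)-invariant functions on \(\delta\bT_0\) with these highest weights. The leading coefficients are positive, since every weight is positive on \(\delta\). By \cite[VI, \S3.4, Th\'eor\`eme 1]{Bou}, these functions generate \(\Oo(X_+)\).
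\end{proof}

\begin{lem}\label{lem:local}
For each point of \(Y\), there are a vertex \(\xi_0\) of the fundamental alcove and a point \(y_0\in\mathfrak t\) with the following property. Put \(g=\exp(2\pi i\xi_0)\) and \(R_0=\{\alpha\mid\alpha(g)=1\}\), with Weyl group \(W_0\). Then \(y\mapsto gq^y\) identifies the analytic germ of \(\mathfrak t/W_0\) at \(y_0\) with that of \(Y\) at the given point. Under this identification, \(\sat(X_\pm)\) is the image of the union of the \(E(J')\), over the good triples \(J'\subseteq R_0\) with \(\mu(J')(g)=\pm1\).
\end{lem}
\begin{proof}
Represent the point by \(t=\exp(2\pi i\xi)\), with \(\operatorname{Re}\xi\) in the closed fundamental alcove. Let \(\xi_0\) be a vertex of the facet containing \(\operatorname{Re}\xi\), and put \(y_0=2\pi i(\xi-\xi_0)/\log q\).

The cocharacter lattice of \(\bT\) is the coroot lattice. So an element of \(W^*\) fixing \(t\) lifts to an element of the affine Weyl group fixing \(\xi\). This lift fixes the facet of \(\operatorname{Re}\xi\) pointwise, and hence fixes \(\xi_0\). Thus the stabilizer of \(t\) in \(W^*\) is the stabilizer of \(y_0\) in \(W_0\), which gives the isomorphism of germs.

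If \(\alpha(t)=q\), then \(\alpha(\operatorname{Re}\xi)\) is an integer, and so equals \(\alpha(\xi_0)\). Hence \(\alpha\in R_0\) and \(\alpha(y_0)=1\). The last claim now follows from \eqref{eq:sheet}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E7}]
The first claim is Lemma \ref{lem:embedding}. To see that \(D\) is reduced, apply Lemma \ref{lem:local} at a point of \(D\). The sign \(\mu(J')(g)\) is constant on \(W_0\)-orbits, so \(R_0\) contains at least two orbits of good triples.

By the extended Dynkin diagram, \(R_0\) has type \(E_7\), \(A_7\), \(A_5+A_2\), \(2A_3+A_1\) or \(D_6+A_1\). The roots of a good triple lying in a given component of \(R_0\) have as half-sum a weight of that component. In type \(A_k\), their number is therefore \(0\) or \((k+1)/2\), and it determines them up to conjugacy. So the first three types contain at most one orbit of good triples, and cannot occur.

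In type \(2A_3+A_1\), a good triple consists of two roots from one of the factors \(A_3\) and one root from \(A_1\). Inside \(\mathfrak t/W_0=\IA^3\times\IA^3\times\IA^1\), the two images have the form \(V\times\IA^3\times\{*\}\) and \(\IA^3\times V\times\{*\}\), for a subvariety \(V\subseteq\IA^3\). Their scheme-theoretic intersection is \(V\times V\times\{*\}\), which is reduced.

In type \(D_6+A_1\), write the roots as \(\pm e_i\pm e_j\) and \(\pm\gamma\). We choose the coordinates so that the weights of the \(56\)-dimensional representation are the \(\pm e_i\pm\gamma/2\), and the \(\frac12(\pm e_1\pm\dots\pm e_6)\) with an odd number of minus signs. The part of a good triple in \(D_6\) consists either of two roots with the same support, or of three roots with disjoint supports. Triples of the second kind form two \(W_0\)-orbits. They cannot both be good, for then \(P\) would contain \(e_1\), whereas its nonzero vectors have squared length at least \(3/2\). So the good triples are conjugate to
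\[J_1=\{e_1-e_2,\ e_1+e_2,\ \gamma\}\quad\text{or}\quad J_2=\{e_1-e_2,\ e_3-e_4,\ e_5-e_6\}.\]

On \(E(J_2)\), write \((y_{2i-1},y_{2i})=(u_i+\frac12,u_i-\frac12)\). Restricting the invariants \(\sum_jy_j^{2k}\) and \(\gamma^2\) shows that the image of \(E(J_2)\) in \(\mathfrak t/W_0\) has coordinate ring
\[\IC[u_1^2,u_2^2,u_3^2]^{S_3}[\gamma^2].\]
The invariants \(\prod_jy_j\) and \(\gamma^2-1\) vanish on \(E(J_1)=\{y_1=1,\ y_2=0,\ \gamma=1\}\). In the ring above they become \(\prod_i(u_i^2-\frac14)\) and \(\gamma^2-1\), which define a reduced affine plane. This plane is the image of \(E(J_1)\cap E(J_2)\), so it is the scheme-theoretic intersection of the two images. Hence \(D\) is reduced.

Next, for real \(u\), consider \(t=\gamma^\vee(-1)q^y\), where
\[y=(1,\,0,\,u+\tfrac12,\,u-\tfrac12,\,u+\tfrac12,\,u-\tfrac12),\qquad\gamma(y)=1.\]
It satisfies \eqref{eq:sheet} for \(J_1\) and \(J_2\) with opposite signs, so it maps to \(D\). In the character of the \(56\)-dimensional representation at \(t\), the half-spin weights contribute at least \(q^{2u}\), and the other weights contribute \(O(q^u)\) as \(u\to\infty\). This character has nonzero degree and does not vanish on \(D\). So both graded pieces of \(\Oo(D)\) are nonzero.

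Finally, both local computations show that a point of \(D\) has a representative \(t\) satisfying \eqref{eq:sheet}, with opposite signs, for two good triples \(J',J''\) whose union consists of five orthogonal roots. The difference \(\mu(J')-\mu(J'')\) lies in the root lattice and has squared length \(2\). So it is a root, and its value at \(t\) is \(-1\). The Levi subsystem \(R'\) spanned by \(J'\cup J''\) therefore has type \(D_4+A_1\), where the common root spans \(A_1\). In suitable coordinates on \(D_4\), the remaining roots of the two triples are \(e_1\pm e_2\) and \(e_3\pm e_4\). The sixteen other roots of \(D_4\), apart from these and their negatives, take negative values at \(t\). Some \(w\) in the Weyl group of \(R'\) carries \(J''\) to \(J'\). After conjugating so that \(J'=J\), the points \(t\) and \(wt\) lie in different components of \(Z\), and they are linked through \(R'\).
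\end{proof}

\end{document}
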